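\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\NN}{\mathbb N}\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\KK}{\mathbb K}\newcommand{\EE}{\mathbb E}
\newcommand{\A}{\mathcal A}\newcommand{\At}{\widetilde{\mathcal A}}
\newcommand{\B}{\mathcal B}\newcommand{\C}{\mathcal C}\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}\newcommand{\Q}{\mathcal Q}\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}\newcommand{\W}{\mathcal W}\newcommand{\Z}{\mathcal Z}
\newcommand{\lie}[1]{\mathfrak{#1}}\newcommand{\I}{\mathrm i}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
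\newtheorem*{corollaryNN}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Real Nullstellensatz beyond nilpotent Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lie g$ be an arbitrary finite-dimensional real Lie algebra. We show that a primitive ideal of its enveloping $^*$-algebra is real if and only if it is the kernel of an irreducible $^*$-representation on a pre-Hilbert space. This follows from a representation theorem for all formally real Noetherian $^*$-algebras with an ergodic action of a real algebraic group. For $\lie{gl}_n(\RR)$ and $\lie{gl}_n(\CC)$ we show that every real ideal is an intersection of such kernels. In general, primitivity cannot be dropped: the enveloping $^*$-algebra of $\lie{so}(4)$ has a formally real quotient without any nonzero $^*$-representation, and it is undecidable whether a formally real enveloping $^*$-algebra has one. Unlike in the nilpotent case, the representations cannot always be chosen integrable.
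\end{abstract}

\tableofcontents

\section{Introduction}

We put $\NN=\{1,2,\dots\}$ and $\NN_0=\NN\cup\{0\}$. Algebras are complex, associative and unital, and ideals are two-sided.

A \emph{$^*$-algebra} is an algebra $\A$ with an antilinear involution that reverses products. Elements of the form $\sum_j a_j^*a_j$ are \emph{sums of squares}, and $\A$ is \emph{formally real} if such a sum vanishes only when all $a_j$ do. A \emph{$^*$-representation} $(\D,\pi)$ is a unital action $\pi$ of $\A$ on a pre-Hilbert space $\D$ with $\langle\pi(a^*)\eta,\psi\rangle=\langle\eta,\pi(a)\psi\rangle$; the operators may be unbounded. If $\pi$ is \emph{faithful}, that is, injective, then $\A$ is formally real.

A real Nullstellensatz is a converse to this observation. Formal reality is known to imply the existence of a faithful $^*$-representation for
\begin{itemize}
\item finitely generated commutative $^*$-algebras, by Dubois \cite{Du} and Risler \cite{Ri};
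\item finite-dimensional $^*$-algebras and quotients of algebras of matrix polynomials, see \cite{CHMN,Ci12};
\item $^*$-algebras generated by a nilpotent finite-dimensional Lie $^*$-subalgebra, by recent work of Schmitt and Sch\"otz \cite{SS}.
\end{itemize}
The converse fails for a $^*$-algebra with two generators and two quadratic relations \cite[Prop.~1.8]{CHMN}, and Popovych \cite{Po} gives sufficient conditions in terms of Gr\"obner bases. The general problem of deciding when it holds is the starting point of \cite{SS}. Here we study it for $^*$-algebras generated by an arbitrary finite-dimensional Lie algebra. Recall that an algebra is \emph{primitive} if it has a faithful simple module; simple algebras are examples.

\begin{corollaryNN}
Let $\A$ be a $^*$-algebra generated by a finite-dimensional real Lie algebra $\lie g$ of antihermitian elements. Assume that $\A$ is primitive, or that $\lie g$ is isomorphic to $\lie{gl}_n(\KK)$ or $\lie{sl}_n(\KK)$ with $\KK\in\{\RR,\CC\}$. Then the following are equivalent:
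\begin{enumerate}[label=\roman*.)]
\item $\A$ is formally real.
\item $\A$ has a faithful $^*$-representation.
\end{enumerate}
\end{corollaryNN}

In the primitive case there is no hypothesis on $\lie g$. This is our main Theorem~\ref{thm:main}, and the second case is Theorem~\ref{thm:gl}. Both results are sharp in two respects. First, the representations in \cite{SS} integrate to unitary group representations, and already for $\lie{sl}_2(\CC)$ this is impossible (Example~\ref{ex:nonintegrable}). Second, some assumption on $\A$ or $\lie g$ is needed. If $c_1,c_2$ are the suitably normalized Casimir elements of $\lie{so}(4)=\lie{su}(2)\oplus\lie{su}(2)$, then the single relation
\[
c_1^2-c_2^2=1
\]
defines a formally real Noetherian $^*$-algebra without any nonzero $^*$-representation. The same construction encodes Hilbert's tenth problem, so the general representation problem has no algorithmic solution even among enveloping $^*$-algebras. We do not classify the Lie algebras for which all real ideals behave well.

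The nilpotent case rests on a structure theorem that identifies localized prime quotients with Weyl algebras. No such description is available in general, and we use symmetry instead. The noncompact part of the adjoint group bounds the degrees that can occur in a sum of squares, and the compact part is removed by averaging. The two steps are linked by orthogonal projections over the ring of fractions. The argument works for every Noetherian $^*$-algebra with an ergodic action (Theorem~\ref{thm:ergodic}).

Several ingredients have a history. Bounding degrees by leading terms, and deducing that a cone of sums of squares is closed, is the method of stability: see Schm\"udgen \cite[Sec.~11.6]{Sch90}, Powers and Scheiderer \cite{PS}, and Netzer \cite{Ne}. We apply it to all conjugates of a grading at once, and therefore need no information about an associated graded algebra. Our ergodicity condition corresponds to $G$-rationality in the theory of M\oe glin, Rentschler, Vonessen and Lorenz, see \cite{Lo}. Lemma~\ref{lem:mult} is an algebraic analogue of the multiplicity bound of H\o egh-Krohn, Landstad and St\o rmer \cite{HLS}. For $\lie{gl}_n$ we adapt the mirabolic induction of Dixmier and M\oe glin \cite{Mo87}, in a form modelled on infinitesimal Cherednik algebras \cite{EGG}. The counterexample exploits bounded central elements in the manner of Schm\"udgen's fibre theorem \cite{Sch03}.

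Section~\ref{sec:statement} states the results. Section~\ref{sec:fractions} collects tools for formally real $^*$-algebras, and Section~\ref{sec:ergodic} proves the representation theorem for ergodic actions. The main theorem follows in Section~\ref{sec:proof}, and general linear Lie algebras are treated in Section~\ref{sec:gl}. The final Section~\ref{sec:failure} contains the counterexamples.

\section{Irreducible $^*$-representations and the real Nullstellensatz}\label{sec:statement}

For a finite-dimensional real Lie algebra $\lie g$, let $\U(\lie g)$ be the universal enveloping algebra of its complexification, with $x^*=-x$ for $x\in\lie g$. It is Noetherian, and its quotients by $^*$-ideals are the \emph{enveloping $^*$-algebras} of $\lie g$.

An ideal $I$ of a $^*$-algebra is \emph{real} if $\sum_j a_j^*a_j\in I$ implies $a_j\in I$ for all $j$. Real ideals are semiprime $^*$-ideals. Kernels of $^*$-representations are real, and so are their intersections. An ideal is \emph{primitive} if the quotient is. We call a $^*$-representation $(\D,\pi)$ with $\D\neq\{0\}$ \emph{irreducible} if its weak commutant is trivial. This means that every bounded operator $C$ on the completion of $\D$ with
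\[
\langle\pi(a^*)\eta,C\psi\rangle=\langle\eta,C\pi(a)\psi\rangle\qquad\text{for all $a$ and all $\eta,\psi\in\D$}
\]
is a scalar. For selfadjoint $^*$-representations this agrees with the notion used in \cite{SS}.

We will use the following known facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:DM} If $\A$ is a primitive quotient of $\U(\lie g)$, then the center of its ring of fractions is $\CC$, and the intersection of its nonzero prime ideals is nonzero. This is part of the Dixmier--M\oe glin equivalence \cite{Di77,Mo80}.
\item\label{F:red} If $\lie g$ is reductive, every prime ideal of $\U(\lie g)$ that contains a maximal ideal of the center is primitive \cite[Sec.~8.5]{Di96}.
\item\label{F:primes} A real ideal of a Noetherian $^*$-algebra is a finite intersection of real prime ideals \cite[Sec.~5]{SS}.
\item\label{F:comm} The $^*$-characters of a finitely generated formally real commutative $^*$-algebra separate its elements \cite{Du,Ri}.
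\end{enumerate}

\begin{theorem}\label{thm:main}
Let $\lie g$ be a finite-dimensional real Lie algebra and $P$ a primitive ideal of $\U(\lie g)$. Then the following are equivalent:
\begin{enumerate}[label=\roman*.)]
\item $P$ is real.
\item $P$ is the kernel of a $^*$-representation.
\item $P$ is the kernel of an irreducible $^*$-representation.
\end{enumerate}
\end{theorem}

By \ref{F:red} and \ref{F:primes}, this yields a complete real Nullstellensatz for every reductive Lie algebra once the central character is fixed:

\begin{corollary}\label{cor:reductive}
Let $\lie g$ be reductive and let $I$ be an ideal of $\U(\lie g)$ containing a maximal ideal of the center. Then $I$ is real if and only if it is a finite intersection of kernels of irreducible $^*$-representations.
\end{corollary}

For general linear Lie algebras the condition on the center can be removed.

\begin{theorem}\label{thm:gl}
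Let $\lie g$ be $\lie{gl}_n(\KK)$ or $\lie{sl}_n(\KK)$, with $n\in\NN$ and $\KK\in\{\RR,\CC\}$, regarded as a real Lie algebra. An ideal of $\U(\lie g)$ is real if and only if it is an intersection of kernels of irreducible $^*$-representations.
\end{theorem}

The corollary in the introduction follows by taking direct sums. A $^*$-representation of $\U(\lie g)$ is \emph{integrable} if it is the derivative of a unitary representation of the simply connected Lie group of $\lie g$. One cannot require this in any of the three statements above:

\begin{example}\label{ex:nonintegrable}
For $\nu\in\CC$, the holomorphic differential operators
\[
\partial_z,\qquad 2z\partial_z+1-\nu,\qquad z^2\partial_z+(1-\nu)z
\]
on $C_c^\infty(\CC)$ span a copy of $\lie{sl}_2$ and commute with all their adjoints. They define a $^*$-representation of $\U(\lie{sl}_2(\CC))$ with a central character. The holomorphic Casimir element, normalized to act by $m^2$ on the $m$-dimensional simple module, acts by $\nu^2$. By \ref{F:red} and \ref{F:primes} there is a real primitive ideal with this central character. However, irreducible unitary representations of $\mathrm{SL}_2(\CC)$ have $\nu\in\frac12\ZZ+\I\RR$ or $\nu\in[-1,1]$, see \cite[Ch.~XVI]{Kna}. For $\nu=\frac13+\I$, no nonzero integrable $^*$-representation annihilates the ideal.
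\end{example}

Theorem~\ref{thm:main} will be deduced from a result that does not mention Lie algebras. Let $G$ be the group of real points of a connected linear algebraic group over $\RR$. An action of $G$ on $\A$ is \emph{rational} if $\A$ is a union of finite-dimensional $G$-stable subspaces whose matrix coefficients are regular functions. We call the action \emph{ergodic} if the scalars are the only $G$-fixed elements of the ring of fractions of $\A$.

\begin{theorem}\label{thm:ergodic}
Let $\A\neq\{0\}$ be a formally real Noetherian $^*$-algebra with a rational ergodic action of $G$ by $^*$-automorphisms. Then there is a linear functional $\varphi$ on $\A$ with $\varphi(a^*a)>0$ for all $a\neq0$. In particular, $\A$ has a faithful $^*$-representation.
\end{theorem}

The representation is left multiplication on $\A$, with inner product $\langle a,b\rangle=\varphi(a^*b)$. Example~\ref{ex:simple} shows that the ergodic action cannot be replaced by simplicity of $\A$.

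\section{Formally real $^*$-algebras and their fractions}\label{sec:fractions}

Let $\A\neq\{0\}$ be formally real and Noetherian. It is semiprime, so by Goldie's theorem \cite[Ch.~2]{MR} it has a semisimple Artinian ring of fractions $\Q$. Finitely many elements of $\Q$ can always be written as $a_js^{-1}$ with $a_j,s\in\A$. The involution and all $^*$-automorphisms extend uniquely to $\Q$. We regard $\Q^m$ as a left module of row vectors, and call a matrix $p$ a \emph{projection} if $p=p^*=p^2$.

\begin{lemma}\label{lem:projection}
The $^*$-algebras $M_m(\Q)$, $m\in\NN$, are formally real. Every submodule $R$ of $\Q^m$ is of the form $\Q^mp$ for exactly one projection $p\in M_m(\Q)$.
\end{lemma}
\begin{proof}
Clearing a common denominator shows that $\Q$ is formally real. The diagonal entries of a sum of squares then show that $M_m(\Q)$ is formally real.

The rest is a standard argument for $^*$-regular rings. By semisimplicity, $R=\Q^me$ for an idempotent $e$. The matrix $z=1+(e-e^*)^*(e-e^*)$ is not a zero divisor, by formal reality, and hence is invertible. It satisfies $ez=ee^*e=ze$. So $p=e^*ez^{-1}$ is a projection with $pe=p$ and $ep=e$, and therefore $\Q^mp=R$. If $p'$ is a second such projection, then $pp'=p$ and $p'p=p'$, whence $p=p^*=p'p=p'$.
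\end{proof}

\begin{lemma}\label{lem:average}
Let a compact group $K$ act by $^*$-automorphisms on a $^*$-algebra that is a union of finite-dimensional continuous $K$-modules, and let $\EE$ be the average over $K$. For $a\neq0$, the element $\EE(a^*a)$ is a sum of squares of elements that are not all zero.
\end{lemma}
\begin{proof}
Write $k(a)=\sum_i\lambda_i(k)f_i$ with linearly independent $f_i$. Then $\EE(a^*a)=\sum_{i,j}\gamma_{ij}f_i^*f_j$ with $\gamma_{ij}=\int_K\overline{\lambda_i}\lambda_j$. The matrix $\gamma$ is positive semidefinite and nonzero, so it suffices to diagonalize it.
\end{proof}

\begin{lemma}\label{lem:separation}
Let $V_0\subseteq V_1\subseteq\cdots$ be finite-dimensional real vector spaces with union $V$. Let $C\subseteq V$ be a convex cone with $C\cap-C=\{0\}$ and $C\cap V_0\neq\{0\}$, and assume that every $C\cap V_d$ is closed. Then some linear functional on $V$ is strictly positive on $C\setminus\{0\}$.
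\end{lemma}
\begin{proof}
Each $C\cap V_d$ has a compact convex base $S_d$ not containing $0$. Choose $\ell_0$ on $V_0$ positive on $S_0$. Suppose that $\ell_d$ on $V_d$ is positive on $S_d$. Then the subspace $\ker\ell_d$ does not meet $S_{d+1}$, so some functional on $V_{d+1}$ vanishes on $\ker\ell_d$ and is positive on $S_{d+1}$. Its restriction to $V_d$ is a positive multiple of $\ell_d$. After rescaling we obtain an extension $\ell_{d+1}$ of $\ell_d$, and we continue by induction.
\end{proof}

\section{Ergodic actions}\label{sec:ergodic}

This section proves Theorem~\ref{thm:ergodic}, whose assumptions remain in force throughout.

Realize $G$ as a matrix group. Call an element of its Lie algebra \emph{split} if it is nilpotent, or diagonalizable with integer eigenvalues. The span $\lie h$ of the split elements is stable under conjugation by $G$. It is therefore the Lie algebra of a connected normal Lie subgroup $H$. By the Levi and Iwasawa decompositions \cite{BT}, there is a compact subgroup $K$ with
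\begin{equation}\label{eq:KH}
G=KH .
\end{equation}
Indeed, $H$ contains the real points of the unipotent radical and the factors $A$ and $N$ of an Iwasawa decomposition $KAN$ of a Levi subgroup. We fix a basis $X_1,\dots,X_r$ of $\lie h$ consisting of split elements.

It will be necessary to enlarge $\A$ by certain fractions.

\begin{definition}
A finite-dimensional $G$-stable subspace of $\Q$ is \emph{tame} if $G$ acts continuously on it, the nilpotent $X_j$ act nilpotently, and the other $X_j$ act diagonalizably with integer eigenvalues. Let $\At$ be the union of all tame subspaces. For $d\in\NN_0$, let $\F_d$ be the union of those tame subspaces that are annihilated by $\chi_d(X_1),\dots,\chi_d(X_r)$, where
\[
\chi_d(t)=t^{d+1}\prod_{w\in\ZZ,\ 0<|w|\le d}(t-w).
\]
We write $\B=\F_0$.
\end{definition}

Sums, products and adjoints of tame subspaces are tame, and so are rational $G$-submodules. Hence $\At$ is a $^*$-subalgebra of $\Q$ containing $\A$. The Lie algebra $\lie h$ acts on it by derivations that commute with the involution. The $\F_d$ are increasing $G$-stable and $^*$-stable subspaces with union $\At$. The space $\B$ is the $^*$-subalgebra of $H$-fixed elements of $\At$, and $\B\F_d\subseteq\F_d$.

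\begin{proposition}\label{prop:degree}
If $b_1,\dots,b_n\in\At$ and $\sum_l b_l^*b_l\in\F_d$, then $b_1,\dots,b_n\in\F_d$.
\end{proposition}
\begin{proof}
Fix $g\in G$ and $X\in\{X_1,\dots,X_r\}$. Put $a_l=g(b_l)$ and $s=\sum_l a_l^*a_l$, so that $\chi_d(X)s=0$. We have to show that $\chi_d(X)a_l=0$ for all $l$, and we may assume that some $a_l$ is nonzero.

Suppose that $X$ is nilpotent. Then $X^{d+1}s=0$. Let $w$ be maximal such that $X^wa_l\neq0$ for some $l$. By the Leibniz rule and formal reality,
\[
X^{2w}s=\binom{2w}{w}\sum_l (X^wa_l)^*(X^wa_l)\neq0 .
\]
Thus $2w\le d$.

Otherwise $X$ defines a $\ZZ$-grading of $\At$ that is preserved by the involution, and all components of $s$ have degree in $[-d,d]$. Let $w$ be the largest, or the smallest, degree of a nonzero component of some $a_l$. The component of $s$ of degree $2w$ is the sum of the squares of the components of degree $w$. It is nonzero, so $|2w|\le d$. Thus all components of the $a_l$ have degree in $[-d,d]$.
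\end{proof}

The spaces $\F_d$ are infinite-dimensional in general. The next two results show that they are finite-dimensional up to the action of $K$.

\begin{lemma}\label{lem:mult}
For every finite-dimensional continuous $K$-module $V$, we have $\dim\Hom_K(V,\B)\le\dim V$. In particular, $(V\otimes\B)^K$ is finite-dimensional.
\end{lemma}
\begin{proof}
Let $f_1,\dots,f_m\in\Hom_K(V,\B)$ be linearly independent. Let $R=\Q^mp$, with $p$ a projection, be the kernel of
\[
\Q^m\to\Hom_\CC(V,\Q),\qquad c\mapsto\sum_i c_if_i .
\]
It is stable under the entrywise actions of $K$ and $H$. By \eqref{eq:KH} and the uniqueness in Lemma~\ref{lem:projection}, the entries of $p$ are $G$-fixed, hence scalars. The rows of $p$ lie in $R$, so linear independence forces $p=0$. Thus $\Q^m$ embeds into $\Q^{\dim V}$, and comparing lengths gives $m\le\dim V$.
\end{proof}

\begin{proposition}\label{prop:generation}
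For every $d\in\NN_0$ there is a tame subspace $E\subseteq\F_d$ with $\F_d=\B E$.
\end{proposition}
\begin{proof}
Let $\R$ be the algebra of linear operators on $\F_d$ generated by $\lie h$. Each $X_j$ satisfies the polynomial $\chi_d$ on $\F_d$, so $\R$ is finite-dimensional by the Poincar\'e--Birkhoff--Witt theorem. It follows that $H$ acts on $\F_d$ by invertible elements of $\R$. Moreover, $\R$ is stable under conjugation by $G$.

Each $b\in\F_d$ defines an element $T\mapsto T(b)$ of the left $\Q$-module $\Hom_\CC(\R,\Q)$, which has finite length. So there is a nonzero tame subspace $E\subseteq\F_d$, with basis $e_1,\dots,e_m$, such that for every $b\in\F_d$ the system
\begin{equation}\label{eq:system}
T(b)=\sum_{i=1}^m c_i\,T(e_i)\qquad\text{for all }T\in\R
\end{equation}
has a solution $c\in\Q^m$. We choose the basis orthonormal for a $K$-invariant inner product and write $e$ for the column with entries $e_i$. Then $k(e)=u(k)e$ for $k\in K$, with unitary matrices $u(k)$. The formula
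\begin{equation}\label{eq:alpha}
\alpha_k(Y)=u(k)^*\,k(Y)\,u(k)
\end{equation}
defines an action of $K$ on $M_m(\Q)$ by $^*$-automorphisms.

Let $R=\Q^mp$, with $p$ a projection, be the module of solutions of \eqref{eq:system} for $b=0$. For each $b$ there is exactly one solution $c(b)$ with $c(b)p=0$, and it depends $\CC$-linearly on $b$. Taking $T=\mathrm{id}$ gives $b=c(b)e$. It remains to show that the entries of $c(b)$ lie in $\B$.

Apply $h\in H$ to \eqref{eq:system}. As $T\mapsto hT$ is a bijection of $\R$, we see that $h(c)$ solves \eqref{eq:system} for the same $b$. Hence $h(R)=R$ and $h(p)=p$, and therefore $h(c(b))=c(b)$.

Now apply $k\in K$. As $T\mapsto kTk^{-1}$ is a bijection of $\R$, the row $k(c)u(k)$ solves \eqref{eq:system} for $k(b)$. Hence $k(R)u(k)=R$ and $\alpha_k(p)=p$, and therefore
\[
k(c(b))=c(k(b))\,u(k)^* .
\]
Let $b$ range over a tame subspace of $\F_d$. Then the entries of $c(b)$ span a finite-dimensional space on which $H$ acts trivially and $K$ acts continuously. The surjective homomorphism $K\ltimes H\to G$ is open, so $G$ acts continuously on this space. It is therefore tame and contained in $\B$.
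\end{proof}

Let $\Sigma$ be the cone of sums of squares in $\At$, and let $\F_d^K$ be the space of $K$-fixed elements of $\F_d$.

\begin{proposition}\label{prop:closed}
For every $d\in\NN_0$, the space $\F_d^K$ is finite-dimensional and $\Sigma\cap\F_d^K$ is closed in it.
\end{proposition}
\begin{proof}
We keep $E$, $e$ and $\alpha$ from the previous proof. By averaging, $\F_d^K$ is the image of $(\B\otimes E)^K$ under multiplication. Lemma~\ref{lem:mult} shows that this space is finite-dimensional. It shows the same for the $^*$-algebra $\C$ of $\alpha$-fixed elements of $M_m(\B)$.

Let $s\in\Sigma\cap\F_d^K$. By Propositions~\ref{prop:degree} and~\ref{prop:generation}, $s=e^*Ye$ for a sum of squares $Y$ in $M_m(\B)$. By \eqref{eq:alpha}, $s=k(s)=e^*\alpha_k(Y)e$ for all $k\in K$. Averaging and using Lemma~\ref{lem:average}, we may assume that $Y\in\C$.

The algebra generated by $Y$ is commutative, finite-dimensional and formally real. So $Y=\sum_j y_jp_j$ with $y_j\in\RR$ and nonzero mutually orthogonal projections $p_j\in\C$. Each $y_jp_j=p_jYp_j$ is a sum of squares in $M_m(\Q)$, and formal reality gives $y_j\ge0$. With $Z=\sum_j\sqrt{y_j}\,p_j\in\C$ we obtain $s=(Ze)^*(Ze)$. This proves that
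\[
\Sigma\cap\F_d^K=\{v^*v\mid v\in\C e\}\cap\F_d^K .
\]
The map $v\mapsto v^*v$ sends the finite-dimensional space $\C e$ into a finite-dimensional space. It is continuous, homogeneous of degree two, and nonzero for $v\neq0$. Hence it is proper and has closed image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ergodic}]
Apply Lemma~\ref{lem:separation} to the hermitian parts $V_d$ of the spaces $\F_d^K$ and to the cone $C=\Sigma\cap\At^K$. Its assumptions hold by Proposition~\ref{prop:closed}, by formal reality, and because $1\in C\cap V_0$. Extend the resulting functional complex linearly to a functional $\ell$ on $\At^K$, and put $\varphi=\ell\circ\EE$. For $a\neq0$, Lemma~\ref{lem:average} and formal reality give $\EE(a^*a)\in C\setminus\{0\}$. Thus $\varphi(a^*a)>0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

A linear functional $\omega$ on a $^*$-algebra is \emph{positive} if $\omega(a^*a)\ge0$ for all $a$. The passage to irreducible representations is well known, see \cite[Ch.~12]{Sch90}; we include a short argument.

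\begin{lemma}\label{lem:pure}
Let $\A$ be a $^*$-algebra of at most countable dimension, $\hat a\in\A$, and $\varphi$ a positive functional with $\varphi(\hat a^*\hat a)>0$. Then $\pi(\hat a)\neq0$ for some irreducible $^*$-representation $(\D,\pi)$.
\end{lemma}
\begin{proof}
Choose a basis $1=b_1,b_2,\dots$ of $\A$ and numbers $\varepsilon_n>0$ with $N(\varphi)\le1$, where $N(\omega)=\sum_n\varepsilon_n\omega(b_n^*b_n)$. By the Cauchy--Schwarz inequality, the convex set of positive functionals with $N(\omega)\le1$ is compact for pointwise convergence. The function $\omega\mapsto\omega(\hat a^*\hat a)$ attains its positive maximum at an extreme point $\omega$. As $N$ is additive and strictly positive on nonzero positive functionals, $\omega=\omega_1+\omega_2$ with positive $\omega_1,\omega_2$ implies $\omega_1\in\RR\omega$.

Let $(\D,\pi)$ be the GNS representation of $\omega$, with cyclic vector $\Omega$. Then $\pi(\hat a)\Omega\neq0$. If $0\le C\le1$ lies in the weak commutant, then $\omega_1(a)=\langle\Omega,C\pi(a)\Omega\rangle$ and $\omega-\omega_1$ are positive. Hence $\omega_1\in\RR\omega$, and $C$ is a scalar. Such operators span the weak commutant.
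\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only i.)~$\Rightarrow$~iii.) needs proof. Let $P$ be real, put $\A=\U(\lie g)/P$, and let $\Q$ be its ring of fractions. Let $G$ be the group of real points of the Zariski closure of the subgroup of $\mathrm{GL}(\lie g)$ generated by $\exp(\ad\lie g)$. This closure is connected, and $G$ acts rationally on $\U(\lie g)$ by $^*$-automorphisms. Each ideal is stable under $\exp(\ad\lie g)$, hence under $G$. So $G$ acts rationally on $\A$.

The action is ergodic. Indeed, let $q=as^{-1}\in\Q$ be $G$-fixed, let $x\in\lie g$, and put $g_t=\exp(t\ad x)$. Then $q\,g_t(s)=g_t(a)$. Both sides stay in a finite-dimensional space, and differentiation gives $q[x,s]=[x,a]$. Since $a=qs$, this means $[x,q]s=0$. Thus $q$ is central, and $q\in\CC$ by \ref{F:DM}.

By \ref{F:DM} again, there is an element $\hat a\neq0$ that lies in every nonzero prime ideal of $\A$. Theorem~\ref{thm:ergodic} and Lemma~\ref{lem:pure} provide an irreducible $^*$-representation $(\D,\pi)$ of $\A$ with $\pi(\hat a)\neq0$. Its kernel is real, hence an intersection of prime ideals. One of these does not contain $\hat a$ and is therefore zero. So $\pi$ is faithful on $\A$.
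\end{proof}

\section{General linear Lie algebras}\label{sec:gl}

We fix $\KK\in\{\RR,\CC\}$ and prove Theorem~\ref{thm:gl} by splitting off differential operators one row at a time. The induction runs through the following class of algebras.

\begin{definition}\label{def:system}
Let $m\in\NN_0$. An \emph{$m$-system} in a $^*$-algebra $\A$ consists of a finitely generated central $^*$-subalgebra $\Z$, a matrix $E=(E_{ij})$, a column $b=(b_i)$ and a row $c=(c_i)$ over $\A$, with $1\le i,j\le m$. We require that $\Z$ and these entries generate $\A$ as a $^*$-algebra. Writing $\A_0$ for the subalgebra generated by $\Z$ and the $E_{ij}$, we also require:
\begin{enumerate}[label=(\alph*)]
\item $[E_{ij},E_{kl}]=\delta_{jk}E_{il}-\delta_{li}E_{kj}$, \ $[E_{ij},b_k]=\delta_{jk}b_i$, \ $[E_{ij},c_k]=-\delta_{ik}c_j$.
\item $[b_i,b_j]=[c_i,c_j]=0$ and $[b_i,c_j]\in\A_0$.
\item $cE^kb\in\A_0$ for all $k\in\NN_0$.
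\item If $\KK=\RR$, the $E_{ij}$ are antihermitian and the $b_i,c_i$ are hermitian. If $\KK=\CC$, every entry of $E,b,c$ commutes with the adjoint of every such entry.
\end{enumerate}
\end{definition}

Give $\Z$ degree $0$, the $E_{ij}$ degree $1$, and the $b_i,c_i$ a sufficiently large degree, with the same degrees for adjoints. The associated graded algebra is then commutative and finitely generated, so $\A$ is Noetherian. An $m$-system passes to quotients by $^*$-ideals.

\begin{proposition}\label{prop:step}
Let $\A\neq\{0\}$ have an $m$-system with $m\ge1$, and let $b_m$ be invertible in a $^*$-algebra $\Q\supseteq\A$ in which $\Z$ is central. Then there are commuting $^*$-subalgebras $\W,\A'\subseteq\Q$ such that
\[
\A\subseteq\W\A'\cong\W\otimes\A',
\]
$\W$ has a faithful $^*$-representation, and $\A'$ has an $(m-1)$-system with the same $\Z$.
\end{proposition}
\begin{proof}
The elements $\partial_k=b_m^{-1}(E_{mk}-\frac12\delta_{mk})$ commute and satisfy $[\partial_k,b_l]=\delta_{kl}$. So the algebra $\W_0$ generated by $b_m^{-1}$ and all $b_k,\partial_k$ is a localized Weyl algebra. Let $\W$ be the $^*$-algebra it generates. This is $\W_0$ if $\KK=\RR$, and is isomorphic to $\W_0\otimes\W_0^*$ if $\KK=\CC$. In both cases $\W$ is simple with center $\CC$. The assignments $b_k\mapsto x_k$ and $\partial_k\mapsto\partial/\partial x_k$ define a faithful $^*$-representation of $\W$ on $C_c^\infty(\{x\in\KK^m\mid x_m\neq0\})$.

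\emph{Construction of $E'$ and $b'$.} From now on $i,j,k<m$ and $l,l'\le m$. Put
\[
\beta_i=b_ib_m^{-1},\qquad Y_{il}=E_{il}-\beta_iE_{ml},\qquad y_i=\sum_{l}Y_{il}b_l .
\]
From (a) one computes
\[
[Y_{il},b_{l'}]=0,\qquad [E_{ml'},Y_{il}]=-\delta_{lm}Y_{il'} .
\]
Hence $Y_{ij}$ and $y_i$ commute with $\W_0$. Using this, one finds
\[
[Y_{ij},Y_{kl}]=\delta_{jk}Y_{il}-\delta_{li}Y_{kj}+\delta_{lm}\beta_iY_{kj},\qquad [y_i,Y_{km}]=\beta_iy_k .
\]
It follows that $[Y_{ij},y_k]=\delta_{jk}y_i$ and $[y_i,y_k]=-y_kb_i+\beta_iy_kb_m=0$. We define
\[
E'_{ij}=Y_{ij}-\tfrac12\delta_{ij},\qquad b'_i=\I y_i,
\]
and let $\A_0'$ be the algebra generated by $\Z$ and the $E'_{ij}$. If $\KK=\RR$, then $Y_{ij}^*=\delta_{ij}-Y_{ij}$ and $Y_{im}^*=-\beta_i-Y_{im}$. So in that case $E'_{ij}$ is antihermitian and $b'_i$ is hermitian.

Let $\Lambda$ be the algebra generated by $\A_0$, the $b_l$, and $b_m^{-1}$. The definitions can be solved for $E_{il}$, so $\Lambda$ is also generated by $\W_0$, $\A_0'$ and the $b'_i$. Call the eigenvalues of $\ad h$, for $h=\sum_iE'_{ii}$, \emph{weights}. The elements $b'_i$ have weight $1$, while $\W_0$ and $\A_0'$ have weight $0$. Thus $\Lambda$ is graded by nonnegative weights, and its part of weight $0$ is $\W_0\A_0'\cong\W_0\otimes\A_0'$. In particular:
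\begin{equation}\label{eq:weightzero}
\text{an element of $\Lambda$ of weight $0$ that commutes with $\W_0$ lies in $\A_0'$.}
\end{equation}

\emph{Construction of $c'$.} By (a), (b), and (c) with exponent $0$, the following congruences hold modulo $\Lambda$:
\begin{equation}\label{eq:congruences}
[\W_0,c_k]\equiv0,\qquad [Y_{il},c_k]\equiv-\delta_{ik}c_l,\qquad [y_i,c_k]\equiv-\delta_{ik}\sum_lc_lb_l\equiv0 .
\end{equation}
So $(\ad h+1)c_k\in\Lambda$. As $\ad h+1$ is bijective on $\Lambda$, there is exactly one $c'_k\in c_k+\Lambda$ of weight $-1$. If $\KK=\RR$, uniqueness shows that $c'_k$ is hermitian.

By \eqref{eq:congruences}, the elements $[w,c'_k]$ for $w\in\W_0$ and $[E'_{ij},c'_k]+\delta_{ik}c'_j$ lie in $\Lambda$. They have weight $-1$, so they vanish. Likewise $[b'_i,c'_k]$ lies in $\Lambda$ and has weight $0$, so it belongs to $\A_0'$ by \eqref{eq:weightzero}.

The space $M=\Lambda+\sum_lc_l\Lambda$ is a $\Lambda$-bimodule by (a) and (b). Since $cb\in\Lambda$, we can eliminate $c_m$ and obtain $M=\Lambda+\sum_kc'_k\Lambda$. All weights in $M$ are therefore at least $-1$. The element $[c'_i,c'_k]$ lies in $M$ because $[c_i,c_k]=0$. It has weight $-2$, so it vanishes.

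\emph{Verification of (c).} Let $L$ be the right $\Lambda$-module of columns generated by $b,Eb,E^2b,\dots$. Then $EL\subseteq L$, and $cL\subseteq\Lambda$ by (c). The map $\rho(v)=v-b\,b_m^{-1}v_m$ preserves $L$. With $Y=(Y_{ij})_{i,j<m}$ and $y=(y_i)$, we have
\[
\rho(Eb)=\binom{y}{0},\qquad \rho\Bigl(E\binom{v}{0}\Bigr)=\binom{Yv}{0}.
\]
Hence the column $E'^{\,n}b'$, extended by a zero, lies in $L$ for every $n\in\NN_0$. It follows that $c'E'^{\,n}b'\in\Lambda$, and \eqref{eq:weightzero} gives $c'E'^{\,n}b'\in\A_0'$.

Let $\A'$ be the $^*$-algebra generated by $\Z$ and the entries of $E',b',c'$. We have verified (a)--(c) for these data, and (d) for $\KK=\RR$. For $\KK=\CC$, condition (d) holds because the new entries lie in the algebra generated by $\Z$, the old entries, and $b_m^{-1}$. The algebra $\A'$ commutes with the central simple algebra $\W$, so $\W\A'\cong\W\otimes\A'$. This $^*$-algebra contains $M$, and hence $\A$.
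\end{proof}

\begin{proposition}\label{prop:separate}
Let $\A$ be a formally real $^*$-algebra with an $m$-system. Then the $^*$-representations in which $\Z$ acts by scalars separate the elements of $\A$.
\end{proposition}
\begin{proof}
We use induction on $m$. The case $m=0$ is \ref{F:comm}. For $m\ge1$ we may assume by \ref{F:primes} that $\A$ is prime.

Suppose that $b=0$ and $c=0$. Enlarge $\Z$ by the image of the center of the enveloping algebra of $\lie{gl}_m$, and by the adjoints of these elements. Then the matrix $(E_{ij})_{i,j<m}$, the column $(\I E_{im})_{i<m}$ and the row $(\I E_{mi})_{i<m}$ form an $(m-1)$-system in $\A$. Here (b) holds because $\sum_{l}E_{ll}\in\Z$. Condition (c) holds because the centralizer of $\lie{gl}_{m-1}$ in the enveloping algebra of $\lie{gl}_m$ is generated by the centers of the two enveloping algebras \cite{Kno}. So the induction hypothesis applies.

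If $b=0$ and $c\neq0$, replace $E_{ij}$ by $-E_{ji}$ and interchange $b$ and $c$. We may thus assume that $b\neq0$. Then $b_m\neq0$, because $b_i=[E_{im},b_m]$. The derivation $\ad b_m$ is locally nilpotent by (a), (b) and (d), so
\[
J=\{a\in\A\mid b_m^na=0\text{ for some }n\in\NN\}
\]
is an ideal. If $b_m^na=0$, then $(b_m^*b_m)^na=0$, since $b_m$ commutes with $b_m^*$. Formal reality then gives $b_ma=0$. Thus $b_mJ=0$, and $J=0$ because $\A$ is prime. Consequently $b_m$ is invertible in the ring of fractions $\Q$.

Proposition~\ref{prop:step} gives $\A\subseteq\W\otimes\A'$. The algebra $\A'\subseteq\Q$ is formally real, so the induction hypothesis provides a separating family of $^*$-representations of $\A'$ in which $\Z$ acts by scalars. Their tensor products with a faithful $^*$-representation of $\W$ separate the elements of $\A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gl}]
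As $\lie{sl}_n(\KK)$ is a quotient of $\lie{gl}_n(\KK)$, it suffices to treat $\lie g=\lie{gl}_n(\KK)$. Let $I$ be a real ideal. The algebra $\U(\lie g)/I$ has an $n$-system in which $b=0$, $c=0$, and $\Z$ is the image of the center of $\U(\lie g)$. For $\KK=\CC$, the $E_{ij}$ come from one of the two summands of the complexification of $\lie g$, which are exchanged by the involution. By Proposition~\ref{prop:separate}, $I$ is an intersection of real ideals that each contain a maximal ideal of the center. Corollary~\ref{cor:reductive} applies to each of them. The converse is clear.
\end{proof}

\section{Formally real $^*$-algebras without $^*$-representations}\label{sec:failure}

We finally show that Theorem~\ref{thm:main} does not extend to all ideals. Let $c$ be the Casimir element of $\U(\lie{su}(2))$ that acts by $m^2$ on the simple module of dimension $m$, and put
\[
p_k(t)=\prod_{m=1}^k(t-m^2)\qquad\text{for }k\in\NN_0 .
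\]
Let $e\neq0$ be a nilpotent element of the complexification of $\lie{su}(2)$, and let $V_k$ be the adjoint submodule generated by $e^k$. The $V_k$ are simple and pairwise nonisomorphic, and $\U(\lie{su}(2))=\CC[c]\otimes\bigoplus_{k\ge0}V_k$ by Kostant's theorem \cite[Sec.~8.2]{Di96}. Let $\EE$ denote the average over $\mathrm{SU}(2)$.

\begin{lemma}\label{lem:su2}
There is an inner product on $\bigoplus_kV_k$, making the summands orthogonal, such that $\EE(v^*v')=\langle v,v'\rangle\,p_k(c)$ for $v\in V_k$, $v'\in V_l$. In particular, $p_k(c)$ is a sum of squares.
\end{lemma}
\begin{proof}
Choose any invariant inner product. By Schur's lemma the formula holds with some polynomial $z_k$ in place of $p_k$, and $\deg z_k\le k$ by the Poincar\'e--Birkhoff--Witt theorem. The value $z_k(m^2)$ is a positive multiple of the trace of $(e^k)^*e^k$ on the unitary simple module of dimension $m$. So it vanishes for $1\le m\le k$ and is positive for $m>k$. Hence $z_k$ is a positive multiple of $p_k$, and we rescale the inner product on $V_k$. The last claim follows from Lemma~\ref{lem:average}.
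\end{proof}

Let $c_1,\dots,c_n$ be the corresponding Casimir elements of the summands of $\lie{su}(2)^n$. For a nonconstant $f\in\RR[t_1,\dots,t_n]$, let $\A_f$ be obtained from $\U(\lie{su}(2)^n)$ by adjoining a central hermitian element $u$ and imposing
\[
f(c_1,\dots,c_n)=0,\qquad u\,(c_1+\dots+c_n)=1 .
\]
This is an enveloping $^*$-algebra of $\lie{su}(2)^n\oplus\RR$. For $\tau>0$, let $S_\tau$ be the set of zeros of $f$ in ${]\tau,\infty[}^{\,n}$.

\begin{theorem}\label{thm:failure}
\leavevmode
\begin{enumerate}[label=\roman*.)]
\item Assume that for each $\tau>0$, every polynomial vanishing on $S_\tau$ is divisible by $f$. Then $\A_f$ is nonzero and formally real.
\item $\A_f$ has a nonzero $^*$-representation if and only if $f(m_1^2,\dots,m_n^2)=0$ for some $m_1,\dots,m_n\in\NN$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part i.): The algebra $\A_f$ is a free module over the nonzero ring
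\[
R=\CC[t_1,\dots,t_n,(t_1+\dots+t_n)^{-1}]/(f),
\]
where $t_i$ acts as $c_i$. A basis $(v_\beta)$ is given by tensor products of orthonormal bases of the $V_k$. Averaging over $\mathrm{SU}(2)^n$, Lemma~\ref{lem:su2} gives $\EE(v_\beta^*v_\gamma)=\delta_{\beta\gamma}P_\beta$, where $P_\beta$ has the form $\prod_ip_{k_i}(t_i)$. Suppose that $\sum_la_l^*a_l=0$ with $a_l=\sum_\beta r_{l\beta}v_\beta$. Then
\[
\sum_{l,\beta}r_{l\beta}^*r_{l\beta}P_\beta=0\qquad\text{in }R .
\]
For large $\tau$, the finitely many $P_\beta$ that occur are positive on $S_\tau$. So every $r_{l\beta}$ vanishes on $S_\tau$ and is therefore zero in $R$.

Part ii.): A solution $m_1,\dots,m_n$ gives a $^*$-representation on the tensor product of the simple modules of these dimensions. Conversely, let $(\D,\pi)$ be a $^*$-representation with $\D\neq\{0\}$. A product of central sums of squares is a sum of squares. So Lemma~\ref{lem:su2} shows that the elements
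\[
u=u^2\sum_ic_i,\qquad w_i=uc_i,\qquad u^kp_k(c_i)=\prod_{m=1}^k(w_i-m^2u)
\]
are sums of squares. Since $\sum_iw_i=1$, we obtain $0\le\pi(u)\le\pi(w_i)\le1$. These operators are thus bounded and generate a commutative $C^*$-algebra.

As $u$ is invertible, $\pi(u)\neq0$. So some character $\theta$ of this $C^*$-algebra satisfies $\theta(\pi(u))>0$. Put $t_i=\theta(\pi(w_i))/\theta(\pi(u))$. Then $p_k(t_i)\ge0$ for all $k$, which forces $t_i=m_i^2$ for some $m_i\in\NN$. Finally, $u^{\deg f}f(c_1,\dots,c_n)=0$ is a polynomial relation between $u$ and the $w_i$. Applying $\theta\circ\pi$ gives $f(t_1,\dots,t_n)=0$.
\end{proof}

\begin{corollary}
The quotient of $\U(\lie{so}(4))$ by the relation $c_1^2-c_2^2=1$ is nonzero and formally real, but has no nonzero $^*$-representation.
\end{corollary}
\begin{proof}
The quotient is $\A_f$ for $f=t_1^2-t_2^2-1$, with $u=c_1-c_2$. This polynomial is irreducible and each $S_\tau$ is infinite, so part i.) applies. The equation $m_1^4-m_2^4=1$ has no solution in $\NN$.
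\end{proof}

Note that $\lie{so}(4)$ and $\lie{sl}_2(\CC)$ have the same complexification. By Theorem~\ref{thm:gl}, the validity of the real Nullstellensatz thus depends on the involution and not only on the underlying algebra.

\begin{corollary}
There is no algorithm that decides, given $n$ and $f\in\ZZ[\sqrt2][t_1,\dots,t_n]$ such that $\A_f$ is formally real, whether $\A_f$ has a nonzero $^*$-representation.
\end{corollary}
\begin{proof}
All odd numbers from $3$ on and all multiples of $4$ from $8$ on are differences of two positive squares. Hence every integer has the form $m_1^2-m_2^2+m_3^2-m_4^2$ with $m_i\in\NN$. Given $g\in\ZZ[x_1,\dots,x_s]$, substitute $x_j=t_{4j-3}-t_{4j-2}+t_{4j-1}-t_{4j}$ to obtain a polynomial $\tilde g$. Put $n=4s+2$ and $f=t_n-t_{n-1}-\sqrt2\,\tilde g$.

Each $S_\tau$ is a nonempty open subset of the graph $f=0$, so $\A_f$ is formally real. As $\sqrt2$ is irrational, $\A_f$ has a nonzero $^*$-representation if and only if $g$ has an integer zero. This is undecidable by Matiyasevich's theorem \cite{Ma}.
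\end{proof}

The last example concerns Theorem~\ref{thm:ergodic}. Outside of Lie theory, even simple Noetherian $^*$-algebras can fail to be representable. The example uses a classical indefinite quadratic form; related involutions on central simple algebras were studied by Cimpri\v c \cite{Ci08} and by Klep and Unger \cite{KU}.

\begin{example}\label{ex:simple}
Put $w=1+x^2+y^2$. Let $\W$ be the simple Noetherian algebra of differential operators in $x,y$ with coefficients in $\CC[x,y,(xyw)^{-1}]$, with the formal adjoint as involution. Let
\[
h=\operatorname{diag}(h_1,h_2,h_3,h_4)=\operatorname{diag}(1,x,y,-xy),
\]
and equip $\A=M_4(\W)$ with the involution $Y^\#=h^{-1}Y^*h$.

This $^*$-algebra is formally real. Otherwise there would be a relation $\sum_{l,i}a_{li}^*h_ia_{li}=0$ in $\W$ with some $a_{li}\neq0$. Taking principal symbols and clearing denominators would give $\sum_ih_i\sigma_i=0$, where the $\sigma_i$ are sums of squares of real polynomials and not all zero. This is impossible, because the leading monomials of the nonzero $h_i\sigma_i$ have different parities in $x$ and $y$.

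Suppose that $\A$ has a nonzero $^*$-representation. Denote the matrix units by $e_{ij}$. The range of the projection $e_{11}$ is nonzero and carries a $^*$-representation of $\W$. In it, all elements $a^*h_ia$ are positive, because $(ae_{i1})^\#(ae_{i1})=a^*h_ia\,e_{11}$. So $x/w^2$ and $y/w^2$ act by positive operators, and their product acts by a negative one. They commute, and they are bounded because $w^4-x^2$ and $w^4-y^2$ are sums of squares. Hence their product is zero, which contradicts its invertibility in $\W$.
\end{example}

\begin{thebibliography}{99}\small
\bibitem{BT} A.~Borel, J.~Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES 27 (1965), 55--150.
\bibitem{Ci08} J.~Cimpri\v c, \emph{Formally real involutions on central simple algebras}, Comm. Algebra 36 (2008); arXiv:0807.5017.
\bibitem{Ci12} J.~Cimpri\v c, \emph{Real algebraic geometry for matrices over commutative rings}, J. Algebra 359 (2012), 89--103.
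\bibitem{CHMN} J.~Cimpri\v c, J.~W.~Helton, S.~McCullough, C.~Nelson, \emph{Real Nullstellensatz and $*$-ideals in $*$-algebras}, arXiv:1302.4722.
\bibitem{Di77} J.~Dixmier, \emph{Id\'eaux primitifs dans les alg\`ebres enveloppantes}, J. Algebra 48 (1977), 96--112.
\bibitem{Di96} J.~Dixmier, \emph{Enveloping Algebras}, Graduate Studies in Mathematics 11, AMS, 1996.
\bibitem{Du} D.~W.~Dubois, \emph{A Nullstellensatz for ordered fields}, Ark. Mat. 8 (1969), 111--114.
\bibitem{EGG} P.~Etingof, W.~L.~Gan, V.~Ginzburg, \emph{Continuous Hecke algebras}, Transform. Groups 10 (2005), 423--447.
\bibitem{HLS} R.~H\o egh-Krohn, M.~B.~Landstad, E.~St\o rmer, \emph{Compact ergodic groups of automorphisms}, Ann. of Math. 114 (1981), 75--86.
\bibitem{KU} I.~Klep, T.~Unger, \emph{The Procesi--Schacher conjecture and Hilbert's 17th problem for algebras with involution}, J. Algebra 324 (2010), 256--268.
\bibitem{Kna} A.~W.~Knapp, \emph{Representation Theory of Semisimple Groups}, Princeton University Press, 1986.
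\bibitem{Kno} F.~Knop, \emph{Der Zentralisator einer Liealgebra in einer einh\"ullenden Algebra}, J. reine angew. Math. 406 (1990), 5--9.
\bibitem{Lo} M.~Lorenz, \emph{Group actions and rational ideals}, Algebra Number Theory 2 (2008); arXiv:0801.3472.
\bibitem{Ma} Yu.~V.~Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.
\bibitem{MR} J.~C.~McConnell, J.~C.~Robson, \emph{Noncommutative Noetherian Rings}, Graduate Studies in Mathematics 30, AMS, 2001.
\bibitem{Mo80} C.~M\oe glin, \emph{Id\'eaux primitifs des alg\`ebres enveloppantes}, J. Math. Pures Appl. 59 (1980), 265--336.
\bibitem{Mo87} C.~M\oe glin, \emph{Id\'eaux compl\`etement premiers de l'alg\`ebre enveloppante de $\lie{gl}_n(\CC)$}, J. Algebra 106 (1987), 287--366.
\bibitem{Ne} T.~Netzer, \emph{Stability of quadratic modules}, Manuscripta Math. 129 (2009); arXiv:0807.4403.
\bibitem{Po} S.~Popovych, \emph{On $O^*$-representability and $C^*$-representability of $*$-algebras}, Houston J. Math. 36 (2010), 591--617.
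\bibitem{PS} V.~Powers, C.~Scheiderer, \emph{The moment problem for non-compact semialgebraic sets}, Adv. Geom. 1 (2001), 71--88.
\bibitem{Ri} J.-J.~Risler, \emph{Une caract\'erisation des id\'eaux des vari\'et\'es alg\'ebriques r\'eelles}, C. R. Acad. Sci. Paris 271 (1970), 1171--1173.
\bibitem{SS} P.~Schmitt, M.~Sch\"otz, \emph{Real Nullstellensatz for nilpotent Lie algebras}, arXiv:2610.28113.
\bibitem{Sch90} K.~Schm\"udgen, \emph{Unbounded Operator Algebras and Representation Theory}, Birkh\"auser, 1990.
\bibitem{Sch03} K.~Schm\"udgen, \emph{On the moment problem of closed semi-algebraic sets}, J. reine angew. Math. 558 (2003), 225--234.
\end{thebibliography}

\end{document}
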